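\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The Atiyah problem on sparse hyperbolic configurations]{On the Atiyah problem on sparse hyperbolic configurations of any number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atiyah conjectured that the $n$ polynomials which he attached to $n$ distinct points of hyperbolic $3$-space are linearly independent. This is known for $n\le 4$. We prove it for every $n\ge 3$, provided that no five of the points lie in a ball of radius $\log\log n+C$, where $C$ is an absolute constant. For points lying within a fixed distance of a plane, a radius independent of $n$ suffices. Both statements follow from a criterion which is uniform in $n$ and involves only the distances between the points.
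\end{abstract}
\maketitle

\section{Introduction}

A question of Berry and Robbins \cite{BR} on spin and statistics led Atiyah \cite{A1,A2} to the following construction, which he studied further with Sutcliffe \cite{AS}. Let $\mathbf{x}=(x_1,\ldots,x_n)$ be a configuration of distinct points in hyperbolic space $H^3$, of curvature $-1$, and put $d_{ij}=d(x_i,x_j)$. The ray from $x_i$ through $x_j$ ends at a point $t_{ij}$ of the boundary sphere $\mathbb{C}P^1$. Let $p_i$ be a polynomial of degree at most $n-1$ whose roots are the $t_{ij}$, $j\ne i$, where a root at $\infty$ lowers the degree by one. As in \cite{M1}, we say that \emph{Atiyah's hyperbolic conjecture} (AHC) holds for $\mathbf{x}$ if $p_1,\ldots,p_n$ are linearly independent over $\mathbb{C}$.

Atiyah treated three points and collinear configurations. Malkoun \cite{M1} proved AHC for four non-coplanar points, and for four coplanar points one of which is in the convex hull of the others. The non-convex coplanar case is also due to Zhang and Ma (see \cite{M2}), and the remaining four-point cases were settled in \cite{M2}. The Euclidean conjecture was proved for four points by Eastwood and Norbury \cite{EN}, and in stronger forms by Bou Khuzam and Johnson \cite{BJ}. For larger $n$, the literature treats special families, such as almost collinear configurations \cite{Dj} and regular polygons \cite{MP}. The Minkowski version is false \cite{Liu}.

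We extend the four-point theorem to any number of points. It is enough that there be at most four of them \emph{locally}.

\begin{theorem}\label{main}
There is an absolute constant $R_*$ with the following property. Let $\mathbf{x}$ be a configuration of $n$ points in $H^3$, all within distance $\Delta$ of some hyperbolic plane, and put $L=1+\min\{\Delta,\log n\}$. If no closed ball of radius $R_*+\log L$ contains five of the points, then AHC holds for $\mathbf{x}$.
\end{theorem}

Thus the radius $R_*+\log(1+\log n)$ always suffices, and for coplanar configurations $R_*$ suffices. The hypothesis is empty when $n\le4$. We deduce Theorem \ref{main} from the following criterion. Throughout, the norm of a matrix is its operator norm on $\ell^2$.

\begin{theorem}\label{criterion}
There is an absolute constant $\varepsilon>0$ with the following property. Let a configuration $\mathbf{x}$ of any number of points in $H^3$ be partitioned into groups of at most four points. Put $Z_{ij}=e^{-d_{ij}}$ if $x_i$ and $x_j$ are in different groups, and $Z_{ij}=0$ otherwise. If $\|Z\|\le\varepsilon$, then AHC holds for $\mathbf{x}$.
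\end{theorem}

Nothing is assumed about the shapes or the diameters of the groups. The closest earlier observations are that, for fixed $n$, the normalized determinant of the $p_i$ reduces to a smaller one when a point goes to infinity \cite{A3}, and factorizes in the limit of widely separated clusters \cite[Section 5]{AS}. Such limits do not say how the separation must depend on $n$. The uniformity in $n$ is what is new here.

We do not settle the case $n=5$ in full: Theorem \ref{main} only confines a five-point counterexample to a ball of radius $R_*+1$. We also leave open whether the term $\log L$ is needed. The constants are not computed, since one step uses compactness.

Here is the plan of the proof. We use the model $H^3=\{(z,h):z\in\mathbb{C},\ h>0\}$. A \emph{linear form} is a polynomial $u=\alpha t+\beta$, and its norm at $x=(z,h)$ is defined by
\[ \|u\|_x^2=h|\alpha|^2+h^{-1}|u(z)|^2 . \]
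Choose $u_{ij}$ with root $t_{ij}$ and $\|u_{ij}\|_{x_j}=1$, and take $p_i=\prod_{j\ne i}u_{ij}$. Let $\|f\|_\infty$ be the largest modulus of a coefficient of a polynomial $f$. We first need a version of the four-point theorem which survives collisions of the points.

\begin{proposition}\label{four}
For each $r\ge0$ there is $c(r)>0$ such that
\[ \Big\|\sum_i a_ip_i\Big\|_\infty\ge c(r)\max_i|a_i| \]
for all $a_i\in\mathbb{C}$ and all configurations of at most four points within distance $r$ of $(0,1)$.
\end{proposition}

We prove this with a hyperbolic analogue of the Gram matrix that Malkoun \cite{M3} used for four Euclidean points. Given a linear relation among the polynomials of a large configuration, we then divide it by a suitable polynomial and sum the residues lying beneath a cluster. Proposition \ref{four} bounds the main term from below. The other terms are bounded by a sum over self-avoiding walks, in which a step from $x_i$ to $x_j$ has weight $Ce^{-d_{ij}}$. When $\|Z\|$ is small, this forces the relation to be trivial.

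We use two classical facts. The first is Schur's test: a non-negative matrix with row sums at most $A$ and column sums at most $B$ has norm at most $\sqrt{AB}$. The second is the following; see \cite[Chapter III.H.1]{BH}.

\begin{theorem}[Gromov's four-point inequality]\label{gromov}
There is a constant $\delta$ such that, for all $x,y,x',y'\in H^3$,
\[ d(x,y)+d(x',y')\le\max\{d(x,x')+d(y,y'),\ d(x,y')+d(y,x')\}+\delta . \]
\end{theorem}

\section{Proof of Proposition \ref{four}}

Let $\langle\cdot,\cdot\rangle_x$ be the Hermitian product of the norm $\|\cdot\|_x$, antilinear in the first variable. Put $[\alpha t+\beta,\alpha't+\beta']=\alpha\beta'-\beta\alpha'$, and define $J_x$ by $[J_xu,v]=\langle u,v\rangle_x$. At $x$, the form $J_xu$ is orthogonal to $u$ and has the same norm. If the roots of $u$ and $v$ are seen from $x$ at an angle $\theta$, then
\begin{equation}\label{angle}
|\langle u,v\rangle_x|=\|u\|_x\|v\|_x\cos(\theta/2).
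\end{equation}
If $y$ lies on the ray from $x$ to the root of $u$, then
\begin{equation}\label{transport}
\|u\|_x=e^{d(x,y)/2}\|u\|_y,\qquad J_xu=e^{d(x,y)}J_yu .
\end{equation}
By $SL(2,\mathbb{C})$-equivariance, it suffices to check these facts for $x=(0,1)$ and $u=t$, where they are immediate.

Consider a triple $T=\{i,j,k\}$. Let $\theta_i,\theta_j,\theta_k$ be the angles of the corresponding triangle, which may be degenerate. Let $s$ be its semiperimeter, and put $\xi_i=s-d_{jk}$, and similarly for $j$ and $k$. The half-angle formulas read
\[ \sin^2\frac{\theta_i}{2}=\frac{\sinh\xi_j\sinh\xi_k}{\sinh d_{ij}\sinh d_{ik}},\qquad
\cos^2\frac{\theta_i}{2}=\frac{\sinh s\,\sinh\xi_i}{\sinh d_{ij}\sinh d_{ik}}. \]
Since $\sinh d_{ij}=\sinh(\xi_i+\xi_j)\ge e^{\xi_i}\sinh\xi_j$, the first one gives a bound needed later:
\begin{equation}\label{smallangle}
\sin^2(\theta_i/2)\le e^{d_{jk}-d_{ij}-d_{ik}}.
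\end{equation}
The formulas also give
\[ \sin\frac{\theta_i}{2}\sin\frac{\theta_j}{2}=\frac{\sinh\xi_k}{\sinh s}\cos\frac{\theta_i}{2}\cos\frac{\theta_j}{2}. \]
As $s=\xi_i+\xi_j+\xi_k$ and $\xi_j-\xi_i=d_{jk}-d_{ik}$, we have
\[ \sinh s\ge\sum\sinh\xi_k\cosh\xi_i\cosh\xi_j\ge\sum\sinh\xi_k\cosh\frac{d_{jk}-d_{ik}}{2}, \]
where the sums run over the three edges $ij$ of $T$. So the edges carry weights $\tau_{ij}\ge0$, adding up to $1$, such that
\begin{equation}\label{tau}
\cosh\frac{d_{jk}-d_{ik}}{2}\,\sin\frac{\theta_i}{2}\sin\frac{\theta_j}{2}\le\tau_{ij}\cos\frac{\theta_i}{2}\cos\frac{\theta_j}{2}.
\end{equation}

Put $v_{ij}=J_{x_j}u_{ij}=e^{-d_{ij}}J_{x_i}u_{ij}$. This form has root $t_{ji}$, and
\[ [v_{ij},u_{ij}]=1,\qquad [v_{ij},u_{ji}]=0. \]
Define a $3\times3$ matrix $M^T$ by
\[ M^T_{ii}=[v_{ij},u_{ik}][v_{ik},u_{ij}],\qquad M^T_{ij}=[v_{ij},u_{jk}][v_{ik},u_{ji}]. \]
In other words,
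\[ M^T_{ii}=e^{-d_{ij}-d_{ik}}|\langle u_{ij},u_{ik}\rangle_{x_i}|^2,\qquad
M^T_{ij}=e^{-d_{ik}}\langle u_{ij},u_{jk}\rangle_{x_j}\langle u_{ik},u_{ji}\rangle_{x_i}. \]
By \eqref{angle} and \eqref{transport},
\begin{equation}\label{entries}
M^T_{ii}=\cos^2\frac{\theta_i}{2},\qquad |M^T_{ij}|=e^{(d_{jk}-d_{ik})/2}\sin\frac{\theta_i}{2}\sin\frac{\theta_j}{2}.
\end{equation}

Suppose now that the proposition is false. Then, for some $n\le4$, there is a sequence of configurations in a fixed ball and of coefficients with $\max|a_i|=1$ and $\sum a_ip_i\to0$. Passing to a subsequence, we assume that the $a_i$, the $u_{ij}$, the angles and the weights $\tau_{ij}$ all converge, and that the order of the distances $d_{ij}$ does not change. The case $n=1$ is impossible. So is the case $n=2$, because $|[u_{12},u_{21}]|=e^{d_{12}/2}\ge1$.

For $n=3,4$, let $\Lambda_i$ be the linear functional on polynomials of degree at most $n-1$ whose value on a product $w_1\cdots w_{n-1}$ of linear forms is the permanent of the matrix $([v_{ik},w_m])_{k\ne i,\ 1\le m\le n-1}$. These functionals are bounded along the sequence, so
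\[ Q:=\operatorname{Re}\sum_{i,j}\bar a_ia_j\Lambda_i(p_j)\longrightarrow0 . \]
To compute $\Lambda_i(p_j)$, order the columns so that the diagonal pairs $v_{ik}$ with $u_{jk}$ for $k\ne i,j$, and pairs $v_{ij}$ with $u_{ji}$ if $i\ne j$. Within a triple $T$, write $y_i=|a_i|\cos(\theta_i/2)$.

If $n=3$, the matrix $(\Lambda_i(p_j))$ is the identity plus $M^T$. By \eqref{tau} and \eqref{entries},
\[ Q\ge\sum|a_i|^2+\sum\tau_{ij}\big(y_k^2+(y_i-y_j)^2\big)\ge1, \]
which is a contradiction.

Let $n=4$. A $3\times3$ matrix of brackets has rank at most $2$, so its permanent is twice the sum of the three terms given by transpositions. Hence
\[ \Lambda_i(p_j)=2\sum_{T\ni i,j}M^T_{ij}\,\langle u_{il},u_{jl}\rangle_{x_l}, \]
where $l$ is the index not in $T$. This holds for $i=j$ as well. The last factor has modulus $\gamma_{ij}=\cos(\frac12\angle x_ix_lx_j)$, and equals $1$ if $i=j$. By \eqref{tau} and \eqref{entries},
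\[ \frac Q2\ge\sum_T\ \sum_{\text{edges }ij\text{ of }T}\tau_{ij}\big(y_k^2+(y_i-y_j)^2+2(1-\gamma_{ij})y_iy_j\big). \]
From now on all quantities denote their limits. In each triple some weight is positive, so:
\begin{itemize}
\item[($*$)] the indices of each triple can be named $i,j,k$ so that $y_k=0$, $y_i=y_j$, and $\gamma_{ij}=1$ unless $y_i=0$.
\end{itemize}

At least two coefficients are non-zero. Among the pairs with $a_ia_j\ne0$, choose one for which $d_{ij}$ is largest along the sequence. Let $k,l$ be the other two indices. We claim that $y_i,y_j\ne0$ in the triple $\{i,j,k\}$. If $a_k\ne0$, then $ij$ is a longest side, so $\theta_i,\theta_j\le\pi/2$ and the claim follows. If $a_k=0$, then $y_k=0$, so $y_i=y_j$ by ($*$). These cannot both vanish, since $\theta_i+\theta_j\le\pi$. This proves the claim.

By ($*$), it follows that $y_k=0$ and $\angle x_ix_lx_j=0$. Exchanging $k$ and $l$ gives $\angle x_ix_kx_j=0$. Therefore $|a_k|=y_k=0$, and likewise $a_l=0$, so $p_i$ and $p_j$ are proportional. The vanishing of the two angles shows that $u_{ik}$ is proportional to $u_{jk}$, and $u_{il}$ to $u_{jl}$. So $u_{ij}$ is proportional to $u_{ji}$, which contradicts $|[u_{ij},u_{ji}]|\ge1$. \qed

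\section{Proof of Theorem \ref{criterion}}

The letter $C$ and the symbols $\lesssim$, $\asymp$ refer to absolute constants. An index $l$ also stands for the point $x_l=(z_l,h_l)$. We take $\varepsilon<e^{-8}$, so that no ball of radius $4$ contains five points of $\mathbf{x}$.

For $x,y\in H^3$, not necessarily distinct, put
\[ q_{xy}=e^{-d(x,y)},\qquad \rho_{xy}=|z_x-z_y|+h_x+h_y,\qquad w_l(x,y)=\frac{q_{xl}q_{ly}}{q_{xy}}. \]
The function $\rho$ satisfies the triangle inequality. From the distance formula
$4h_xh_y\cosh^2(d(x,y)/2)=|z_x-z_y|^2+(h_x+h_y)^2$ we get
\begin{equation}\label{qrho}
\frac{h_xh_y}{\rho_{xy}^2}\le q_{xy}\le\frac{8h_xh_y}{\rho_{xy}^2},\qquad
w_l(x,y)\asymp\frac{h_l^2\rho_{xy}^2}{\rho_{xl}^2\rho_{ly}^2}.
\end{equation}
For a set $S$ of indices, let $\Pi(x,S,y)$ be the maximum of $q_{xl_1}q_{l_1l_2}\cdots q_{l_my}$ over the orderings $l_1,\ldots,l_m$ of $S$. In particular $\Pi(x,\emptyset,y)=q_{xy}$.

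\begin{lemma}\label{paths}
For all $x,x',y\in H^3$, all indices $l$ and all sets $S$ of indices,
\[ w_l(x,y)\lesssim w_l(x,x')+w_l(x',y),\qquad q_{xy}\prod_{l\in S}w_l(x,y)\le C^{|S|}\Pi(x,S,y). \]
\end{lemma}

\begin{proof}
Theorem \ref{gromov} gives $q_{xy}q_{x'l}\ge e^{-\delta}\min\{q_{xx'}q_{yl},q_{xl}q_{yx'}\}$. Dividing by $q_{xl}q_{yl}q_{x'l}$ and taking reciprocals gives the first bound. For the second, order $S$ so that $d(x,l)-d(y,l)$ is non-decreasing. If $l'$ follows $l$, then Theorem \ref{gromov} gives $q_{ll'}\ge e^{-\delta}q_{ly}q_{xl'}/q_{xy}$. Multiply these inequalities over the consecutive pairs.
\end{proof}

Put $r_l=h_l/100$, and let $D_l\subset\mathbb{C}$ be the closed disk with center $z_l$ and radius $2r_l$. A \emph{chain} is a sequence of indices in which consecutive disks meet.

\begin{lemma}\label{chains}
If $r_l\le\eta$ for every index $l$ of a chain from $i$ to $j$, then $|z_i-z_j|\le64\eta$.
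\end{lemma}

\begin{proof}
The statement is empty for small $\eta$, so it suffices to deduce it for $\eta$ from the statement for $\eta/10$. Take a shortest counterexample. Its indices are distinct, and all satisfy $|z_l-z_i|\le68\eta$. Those with $r_l>\eta/10$ lie within hyperbolic distance $4$ of $(z_i,100\eta)$, so there are at most four of them. Deleting them leaves at most five chains, each with ends at most $6.4\eta$ apart. It removes at most eight steps, each of length at most $4\eta$. Thus $|z_i-z_j|\le32\eta+32\eta$, a contradiction.
\end{proof}

We now construct the functionals that will be applied to a linear relation. Let $o=(0,1)$ and $|x_l|=(|z_l|^2+h_l^2)^{1/2}$. Call $l$ \emph{near} if $|x_l|\le100$, and \emph{far} otherwise. For near $l$ we have $r_l\le1$, $\rho_{ol}\asymp1$ and $q_{ol}\asymp h_l$. Let $I$ be the set of near indices that are joined, by a possibly trivial chain of near indices, to some $l$ with $|x_l|\le1$. If $i\in I$, then $D_i\subset\{|t|\le67\}$ by Lemma \ref{chains}, and $D_i$ is disjoint from $D_m$ for every near $m\notin I$. For a rational function $F$, let $\mathcal{R}(F)$ be the sum of its residues at the points of the set $\{z_i:i\in I\}$.

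Choose linear forms $g_l$ with $\|g_l\|_{x_l}=1$ as follows. For near $l$, let $g_l=(t-z_l)/\sqrt{h_l}$. For far $l$, let the root of $g_l$ be the end of the ray from $o$ through $x_l$. This ray crosses the hyperbolic plane $|x|=100$, so the root has modulus at least $100$. By \eqref{transport}, it follows that
\begin{equation}\label{far}
|g_l(t)|\gtrsim q_{ol}^{-1/2},\qquad |(J_{x_l}g_l)(t)|\lesssim q_{ol}^{1/2}\qquad(l\text{ far},\ |t|\le67).
\end{equation}

For $j\ne l$, expand $u_{jl}$ in the orthonormal basis $g_l$, $J_{x_l}g_l$ at $x_l$:
\[ u_{jl}=\alpha_{jl}g_l+\beta_{jl}J_{x_l}g_l,\qquad |\alpha_{jl}|^2+|\beta_{jl}|^2=1. \]
By \eqref{angle}, $|\beta_{jl}|=\sin(\theta/2)$. Here $\theta$ is the angle at $x_l$ between $x_j$ and $o$ if $l$ is far, and between $x_j$ and $\infty$ if $l$ is near. We apply \eqref{smallangle}, letting the third vertex tend to $\infty$ in the second case, and obtain
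\begin{equation}\label{beta}
|\beta_{jl}|^2\le w_l(o,j)\quad(l\text{ far}),\qquad
|\beta_{jl}|^2\le\frac{q_{jl}h_l}{h_j}\asymp\frac{h_l^2}{\rho_{jl}^2}\quad(l\text{ near}).
\end{equation}
Put $\psi_{jl}=\beta_{jl}(J_{x_l}g_l)/g_l$. The triangle inequality gives $q_{ol}^2\le w_l(o,j)$, and $J_{x_l}g_l=-\sqrt{h_l}$ for near $l$. So for $|t|\le67$,
\begin{equation}\label{psi}
|\psi_{jl}(t)|\lesssim w_l(o,j)\quad(l\text{ far}),\qquad
|\psi_{jl}(t)|\lesssim\frac{h_l^2}{\rho_{jl}|t-z_l|}\quad(l\text{ near}).
\end{equation}
With $P=g_1\cdots g_n$, we have
\begin{equation}\label{expansion}
\frac{p_j}{P}=\sum_{S\not\ni j}\Big(\prod_{l\notin S\cup\{j\}}\alpha_{jl}\Big)F_{j,S},\qquad
F_{j,S}=\frac1{g_j}\prod_{l\in S}\psi_{jl}.
\end{equation}
The next lemma is the main estimate. It allows the poles $z_l$ to be arbitrarily close, or to coincide.

\begin{lemma}\label{residue}
There is an absolute constant $C_1\ge1$ such that
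\[ |\mathcal{R}(t^sF_{j,S})|\le C_1^{|S|+1}h_j^{-1/2}\,\Pi(o,S,j) \]
for all $j$, all $S\not\ni j$ and $s=0,1,2,3$.
\end{lemma}

\begin{proof}
Put $S'=S\cup\{j\}$. We first choose a circle around $z_i$ for each $i\in S'\cap I$, in the spirit of Cartan's lemma. For near $m\in S'$ and $r\in[r_i,2r_i]$, put
\[ \sigma_m=|z_m-z_i|,\qquad \phi_m(r)=\frac{\sigma_m+h_i}{|r-\sigma_m|}\ge1 . \]
The mean of $\log\phi_m$ over $[r_i,2r_i]$ is at most $C$. Indeed, $\phi_m$ is bounded by an absolute constant if $\sigma_m\ge4r_i$, and otherwise we rescale by $r_i$ and use the local integrability of the logarithm. So there is $\tilde r_i\in[r_i,2r_i]$ with $\prod_m\phi_m(\tilde r_i)\le C^{|S'|}$.

Let $U$ be the union of the open disks $|t-z_i|<\tilde r_i$, $i\in S'\cap I$. The poles of $F_{j,S}$ counted by $\mathcal{R}$ lie in $U$, and the other poles lie outside $\overline U$. Hence
\[ |\mathcal{R}(t^sF_{j,S})|\lesssim\int_{\partial U}|F_{j,S}(t)|\,|dt| . \]
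There are at most $|S'|\le2^{|S'|}$ circles. So it suffices to bound the integral over the part of $\partial U$ lying on the circle of one index $i$.

On that part, every near $m\in S'$ satisfies both $|t-z_m|\ge r_m$ and $|t-z_m|\ge|\tilde r_i-\sigma_m|$. Therefore
\[ \frac{\rho_{im}}{|t-z_m|}\le\phi_m(\tilde r_i)+100\le101\,\phi_m(\tilde r_i). \]
We may thus replace every $|t-z_m|$ by $\rho_{im}$, at a total cost $C^{|S'|}$. If $j$ is near, this replaces $1/|g_j|$ by $\sqrt{h_j}/\rho_{ij}$. If $j$ is far, then $\rho_{ij}\le\rho_{io}+\rho_{oj}\lesssim\rho_{oj}$, so \eqref{qrho} and \eqref{far} give $1/|g_j|\lesssim\sqrt{h_j}/\rho_{ij}$ as well. The circle has length at most $h_i$. By \eqref{psi}, the integral is at most
\begin{equation}\label{arc}
C^{|S'|}\,\frac{h_i\sqrt{h_j}}{\rho_{ij}}\prod_{\substack{l\in S\\ l\text{ near}}}\frac{h_l^2}{\rho_{jl}\rho_{il}}\prod_{\substack{l\in S\\ l\text{ far}}}w_l(o,j).
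\end{equation}

The factor belonging to any $l\in S\setminus\{i\}$ is $\lesssim w_l(o,i)+w_l(i,j)$. For far $l$ this is Lemma \ref{paths}. For near $l$ it follows from \eqref{qrho}, because
\[ \frac{h_l^2}{\rho_{jl}\rho_{il}}\le\frac{h_l^2}{\rho_{il}^2}\Big(1+\frac{\rho_{ij}}{\rho_{jl}}\Big)
\le\frac{2h_l^2}{\rho_{il}^2}+\frac{2h_l^2\rho_{ij}^2}{\rho_{il}^2\rho_{jl}^2}. \]
Apart from $C^{|S'|}$, the remaining factors in \eqref{arc} have product $h_i^2\sqrt{h_j}/(2\rho_{ij}^2)$ if $i\in S$, and $\sqrt{h_j}/2$ if $i=j$. In both cases this is $\asymp h_j^{-1/2}q_{oi}q_{ij}$. Expanding the product and using Lemma \ref{paths}, we bound \eqref{arc} by
\[ C^{|S'|}h_j^{-1/2}\sum_{S_1\sqcup S_2=S\setminus\{i\}}\Pi(o,S_1,i)\,\Pi(i,S_2,j). \]
There are at most $2^{|S|}$ terms. Each is at most $\Pi(o,S,j)$: concatenate the two paths, and if $i=j$ skip the first visit to $j$. This proves the lemma.
\end{proof}

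Define a non-negative matrix $G$ by
\[ G_{lj}=\sum C_1^m\,q_{l_0l_1}\cdots q_{l_{m-1}l_m}, \]
where the sum runs over all $m\ge0$ and all sequences of distinct indices with $l_0=l$ and $l_m=j$. Let $E_{ij}=1$ if $i$ and $j$ are in the same group (including $i=j$), and $E_{ij}=0$ otherwise. Then $\|E\|\le4$. Each sequence splits into runs inside groups, separated by steps between groups. There are at most five runs with given ends, and each has at most three steps. So, with $A=5C_1^3E$, we have $G\le A\sum_{m\ge0}(C_1ZA)^m$ entrywise. Taking $\varepsilon\le1/(40C_1^4)$, we get
\begin{equation}\label{Gnorm}
\|G\|\le C_2:=40C_1^3 .
\end{equation}

Suppose now that $\sum_ja_jp_j=0$, and put $b_j=|a_j|h_j^{-1/2}$. We must show that the vector $b$ is zero.

\begin{lemma}\label{local}
For each $r\ge0$ there is $K(r)\ge1$, depending only on $r$, with the following property. Let $B$ be a set of at most four points of $\mathbf{x}$, of diameter at most $r$, and let $k\in B$. If $K(r)^2\sum_{l\notin B}q_{kl}^2\le1$, then
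\[ b_k\le K(r)\sum_{l\notin B}q_{kl}\,(Gb)_l . \]
\end{lemma}

\begin{proof}
Consider an isometry $(z,h)\mapsto((z-z_0)/\lambda,h/\lambda)$, together with the map $u(t)\mapsto\lambda^{-1/2}u(z_0+\lambda t)$ on linear forms. This preserves our normalizations and the relation, and multiplies $b$ by a constant. So we may assume that $x_k=(0,e^{-r})$. Every $j\in B$ then satisfies $|x_j|\le1$ and $d(o,x_j)\le2r$. In particular $B\subset I$. We write $\lesssim_r$ for bounds whose constant depends only on $r$.

Let $p_j^B=\prod_{l\in B\setminus\{j\}}u_{jl}$, for $j\in B$, be the polynomials of the configuration $B$. Put
\[ P_B=\prod_{l\in B}g_l,\qquad \omega_j=\prod_{l\notin B}\alpha_{jl},\qquad f=\sum_{j\in B}a_j\omega_jp_j^B . \]
By \eqref{beta}, and since $h_l\asymp q_{ol}$ for near $l$, we have $|\beta_{kl}|\lesssim_rq_{kl}$. So $|\omega_k|^2\ge1-\sum_{l\notin B}|\beta_{kl}|^2\ge1/4$ if $K(r)$ is large enough. Proposition \ref{four} then gives $b_k\lesssim_r\|f\|_\infty$.

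All poles of $f/P_B$ are counted by $\mathcal{R}$. Its expansion at infinity is therefore $\sum_{s\ge0}\mu_st^{-s-1}$, where $\mu_s=\mathcal{R}(t^sf/P_B)$. Since $\deg P_B\le4$, we recover $f$ as the polynomial part of $P_B\sum_{s\le3}\mu_st^{-s-1}$. Also $\|P_B\|_\infty\lesssim_r1$. Hence
\begin{equation}\label{lower}
b_k\lesssim_r\max_{0\le s\le3}|\mu_s| .
\end{equation}

Insert \eqref{expansion} into the identity $\sum_ja_j\mathcal{R}(t^sp_j/P)=0$. The terms with $S\cup\{j\}\subset B$ add up to $\mu_s$. Applying Lemma \ref{residue} and $|\alpha_{jl}|\le1$ to the other terms gives
\[ |\mu_s|\le\sum C_1^m\,q_{ol_1}q_{l_1l_2}\cdots q_{l_{m-1}l_m}\,b_{l_m}\qquad(0\le s\le3). \]
Here the sum runs over the sequences of distinct indices that are not contained in $B$. Cut such a sequence at its first index $l\notin B$. The part before $l$ is an ordered subset of $B$, for which there are at most $65$ choices. The step into $l$ starts from $o$ or from a point of $B$, so its factor $q$ is at most $e^rq_{kl}$. Thus
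\[ |\mu_s|\le65\,C_1^5e^r\sum_{l\notin B}q_{kl}\,(Gb)_l . \]
Together with \eqref{lower}, this proves the lemma.
\end{proof}

The groups may have any diameter, so we split each of them at a scale of its own. Put $R_0=0$. For $s=0,1,2,3$ in turn, choose $\lambda_s>R_s$ with
\[ K(R_s)e^{-\lambda_s}\le\frac1{12C_2}, \]
and put $R_{s+1}=3\lambda_s$. These are absolute constants, and so is $K_*=\max_{s\le3}K(R_s)$.

Fix a group. Let $\mathcal{P}_0$ be its partition into single points. Let $\mathcal{P}_{s+1}$ be its partition into the components of the graph joining points at distance at most $\lambda_s$. The partitions $\mathcal{P}_0,\ldots,\mathcal{P}_4$ are successively coarser, and the group has at most four points. So $\mathcal{P}_s=\mathcal{P}_{s+1}$ for some $s\le3$. The blocks of this partition have diameter at most $R_s$, and different blocks are more than $\lambda_s$ apart. For $k$ in the group, let $B(k)$ be its block, and put $K_k=K(R_s)$.

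Having done this for every group, put $W_{kl}=K_kq_{kl}$ if $l\notin B(k)$, and $W_{kl}=0$ otherwise. Entrywise, $W\le E/(12C_2)+K_*Z$. Our last requirement on $\varepsilon$ is $\varepsilon\le1/(6C_2K_*)$, which gives $\|W\|\le1/(2C_2)$. In particular, each row of $W$ has $\ell^2$ norm at most $1$. So Lemma \ref{local} applies to every $k$, with $B=B(k)$, and gives $b\le WGb$ entrywise. By \eqref{Gnorm}, $\|b\|_2\le\frac12\|b\|_2$. Hence $b=0$. \qed

\section{Proof of Theorem \ref{main}}

Put $R=R_*+\log L$, where $R_*\ge1$ will be chosen large. Let $N(r)$ be the largest number of points of $\mathbf{x}$ in a closed ball of radius $r$, so that $N(R)\le4$. For integers $r\ge0$, put $\nu_r=e^{-r}N(r)^{1/2}$. We first show that
\begin{equation}\label{nu}
\sum_{r\ge0}\nu_r\lesssim1,\qquad\sum_{r\ge R/4}\nu_r\lesssim e^{-R_*/4}.
\end{equation}

Let $Y$ be the closed $\Delta$-neighborhood of the given plane. It is convex, so the nearest-point projection to $Y$ does not increase distances. To bound $N(r)$, it therefore suffices to consider balls $B(y,r)$ with $y\in Y$. Let $r\ge R$, and let $X$ be a maximal $1$-separated subset of $Y\cap B(y,r-R+1)$. By convexity, the balls of radius $R$ centered at the points of $X$ cover $Y\cap B(y,r)$. So $B(y,r)$ contains at most $4|X|$ points of $\mathbf{x}$.

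Comparing volumes gives $|X|\lesssim e^{2(r-R)}$. It also gives $|X|\lesssim e^{r-R+2\Delta}$. Indeed, the volume element at signed distance $\sigma$ from the plane is $\cosh^2\sigma\,d\sigma\,dA$, and $B(y,r-R+2)$ projects into a disk of area $\lesssim e^{r-R}$ in the plane. Since also $N(r)\le n$, we obtain
\[ \nu_r\lesssim e^{-R}\min\big\{1,\ e^{\Delta-(r-R)/2},\ \sqrt n\,e^{-(r-R)}\big\}\qquad(r\ge R). \]
Therefore $\sum_{r\ge R}\nu_r\lesssim Le^{-R}=e^{-R_*}$. For $r\le R$ we have $\nu_r\le2e^{-r}$, and \eqref{nu} follows.

Join two points of $\mathbf{x}$ when their distance is at most $R/2$, and take the components of this graph as the groups. A component with five or more points would contain a tree on five vertices. Such a tree has a vertex within two edges of all the others, which contradicts $N(R)\le4$. So the groups have at most four points, and $Z_{ij}\ne0$ only if $d_{ij}>R/2$.

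We estimate $\|Z\|$ by the decomposition used to prove Haagerup's inequality \cite{Ha}. Define the \emph{type} $(m,m')$ of a pair $(i,j)$ by
\[ m=\lfloor\log(\rho_{ij}/h_i)\rfloor\ge0,\qquad m'=\lfloor\log(\rho_{ij}/h_j)\rfloor\ge0 . \]
By \eqref{qrho}, such a pair has $q_{ij}\le8e^{-m-m'}$ and $d_{ij}\le m+m'+2$. Fix $i$ and the type, and put $y=(z_i,e^mh_i)$. Then $\rho_{yj}\le2\rho_{ij}$, so
\[ e^{d(y,x_j)}\le\frac{4\rho_{ij}^2}{e^mh_ih_j}\le e^{m'+4}. \]
Each row of $Z$ thus has at most $N(m'+4)$ entries of type $(m,m')$. By symmetry, each column has at most $N(m+4)$ such entries. Applying Schur's test to each type, and then \eqref{nu}, we get
\[ \|Z\|\lesssim\sum_{m+m'+2>R/2}\nu_{m+4}\,\nu_{m'+4}\le2\Big(\sum_{r\ge0}\nu_r\Big)\Big(\sum_{r\ge R/4}\nu_r\Big)\lesssim e^{-R_*/4}. \]
If $R_*$ is a large enough absolute constant, then $\|Z\|\le\varepsilon$, and Theorem \ref{criterion} completes the proof. \qed

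\medskip
Theorem \ref{criterion} alone cannot remove the term $\log L$. For a square grid of $n$ points on a horosphere, with any fixed spacing and any choice of groups, \eqref{qrho} shows that all row sums of $Z$ tend to infinity with $n$.

\end{document}
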